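\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ve}{\varepsilon}
\newcommand{\rmd}{{\rm d}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Miller--Robert statistics for flow past a periodic array of obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the unforced Euler and Navier--Stokes equations on $\T^2$ with at least one obstacle removed. We prove that, in the limit of large energy, every solution with bounded vorticity of one sign is in statistical equilibrium at most times. The estimate is uniform over all time windows, all such data and all viscosities $0\le\nu\le1$. For the Euler equations it follows that infinite time averages of macroscopic observables tend, as the energy grows, to the values predicted by the Miller--Robert theory. For vorticity of both signs, we show that the only obstruction is locking of the mean stream to a lattice direction, and that locking does occur. The proof combines weak mixing of potential flows past the obstacles with a lift force that keeps the stream turning forever.
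\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long time statistics of vorticity for the equations
\be\label{nse}
\partial_t u+u\cdot\nabla u+\nabla p=\nu\Delta u,\qquad \nabla\cdot u=0,\qquad 0\le\nu\le1,
\ee
in a periodic array of obstacles,
\[
M=\T^2\setminus(D_1\cup\dots\cup D_N),\qquad \T^2=\R^2/\Z^2,\qquad N\ge1 .
\]
The $D_j$ are disjoint closed topological discs with smooth boundaries, of any size and shape. The pressure is periodic and there is no force. We impose $u\cdot n=0$ on $\partial M$. When $\nu>0$ we add the free-slip condition $\omega=0$ on $\partial M$, where $\omega=\nabla^\perp\cdot u$ solves
\be\label{vort}
\partial_t\omega+u\cdot\nabla\omega=\nu\Delta\omega .
\ee
Let $\Gamma_j$ be the circulation around $D_j$. We take data in the Yudovich class, normalized by
\be\label{data}
\|\omega_0\|_{L^\infty(M)}\le1,\qquad \max_j|\Gamma_j(0)|\le1,
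\ee
and we set $A=\|u_0\|_{L^2(M)}$. By the classical theory \cite{Yudovich,Lions,Bardos,Kelliher}, there is a unique global solution, and $|\omega|\le1$. If $\nu=0$, the vorticity is carried by an area preserving flow, and the energy and circulations are conserved. If $\nu>0$, the solution is smooth for $t>0$.

The bounds \eqref{data} do not restrict $A$, because fluid can stream through the array without vorticity. The incompressible, irrotational fields that are tangent to $\partial M$ and have no circulation around the obstacles form a two dimensional space $\mathcal H$. We parametrize its unit circle in $L^2$ as $H_\theta$, $\theta\in\R/2\pi\Z$, and write
\be\label{decomp}
u(t)=a(t)H_{\theta(t)}+v(t),\qquad a(t)\ge0,\quad v(t)\perp\mathcal H .
\ee
The field $v$ is determined by $\omega$ and the $\Gamma_j$. We call $\theta$ a \emph{lattice direction} if the fluxes of $H_\theta$ through the two sides of the period cell are rationally dependent.

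We write $\langle g\rangle$ for the average of $g$ over $M$, and define the vorticity distribution by $\int f\,\rmd\pi_{\omega(t)}=\langle f(\omega(t))\rangle$. It is constant in time when $\nu=0$. In the theory of Miller \cite{Miller} and Robert \cite{Robert}, a macroscopic state is a family of local vorticity distributions $\mu_x$ with spatial average $\pi_{\omega_0}$, together with a velocity field that has vorticity $\int y\,\mu_x(\rmd y)$ and the initial energy and circulations. The theory predicts that the flow is found in a state maximizing the entropy
\be\label{entropy}
-\int_M\int\log\frac{\rmd\mu_x}{\rmd\pi_{\omega_0}}\,\rmd\mu_x\,\rmd x .
\ee
This quantity is nonpositive, and it vanishes only if $\mu_x=\pi_{\omega_0}$ almost everywhere. Let $\bar v\perp\mathcal H$ be the field with constant vorticity $\langle\omega_0\rangle$ and circulations $\Gamma_j(0)$. For $A>\|\bar v\|_{L^2}$ the Miller--Robert equilibria are therefore exactly
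\be\label{equil}
\mu_x=\pi_{\omega_0},\qquad u\in\mathcal E:=\{A_*H_\theta+\bar v:\ \theta\in\R/2\pi\Z\},\qquad A_*^2=A^2-\|\bar v\|_{L^2}^2 .
\ee

Constantin, Drivas and Elgindi \cite{CDE} proved that vorticity distributions on $\T^2$ converge in the inviscid limit on finite time intervals. They singled out two questions about the Miller--Robert theory: whether the Euler dynamics is ergodic enough to justify it, and whether it applies to slightly viscous fluids. We answer both on $M$, for vorticity of one sign, in the limit of large energy. The distance from equilibrium is measured by
\be\label{R}
\cR_f(t)=\Big\|f(\omega(t))-\int f\,\rmd\pi_{\omega(t)}\Big\|_{H^{-1}},\qquad f\in C([-1,1]),
\ee
where $H^{-1}$ is the dual of $H^1(M)$. These quantities are small when the vorticity in each macroscopic region is distributed as it is in the whole domain.

\begin{thm}\label{main}
Let $f\in C([-1,1])$, $T>0$ and $\ve>0$. There is $A_0=A_0(M,f,T,\ve)$ such that every solution of \eqref{nse}, \eqref{data} with $0\le\nu\le1$, $\omega_0\ge0$ and $A\ge A_0$ obeys
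\be\label{mainest}
\sup_{t_0\ge0}\ \frac1T\int_{t_0}^{t_0+T}\cR_f(t)^2\,\rmd t\le\ve .
\ee
\end{thm}

The threshold $A_0$ depends neither on the datum, nor on the viscosity, nor on the time $t_0$. No regularity of $\omega_0$ is assumed, so all vortex patches are covered. The case $\omega_0\le0$ follows by reflection. For vorticity of both signs there is one more possibility.

\begin{thm}\label{dich}
Let $f\in C([-1,1])$ and $\ve>0$. There is a finite set $\Theta$ of lattice directions with the following property. For all $T,\delta>0$ there is $A_0$ such that every solution of \eqref{nse}, \eqref{data} with $0\le\nu\le1$ and $A\ge A_0$ obeys
\be\label{dichest}
\sup_{t_0\ge0}\ \frac1T\int_{t_0}^{t_0+T}\cR_f(t)^2\,\mathbf 1_{\{\dist(\theta(t),\Theta)\ge\delta\}}\,\rmd t\le\ve .
\ee
\end{thm}

Thus a Yudovich solution of high energy can stay away from equilibrium only while its stream is locked near a lattice direction. Locking does occur.

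\begin{prop}\label{lock}
There are $c>0$ and steady Euler solutions obeying \eqref{data}, with $A$ arbitrarily large, such that $\|\omega-\langle\omega\rangle\|_{H^{-1}}\ge c$.
\end{prop}

\begin{rem}
By Proposition \ref{lock}, the sign condition cannot be dropped from Theorem \ref{main}. The time average cannot be dropped either, since one may prescribe the vorticity at any instant and solve the Euler equations backward. The obstacles are needed in Theorem \ref{dich}, since on $\T^2$ a uniform stream merely translates the solution. On the other hand, the theorems are asymptotic in the energy. We do not prove convergence as $t\to\infty$ at fixed energy, and we obtain no rate in $A$.
\end{rem}

Uniformity in time gives the ergodic hypothesis in its usual form: time averages agree with equilibrium averages.

\begin{cor}\label{erg}
Let $\nu=0$. Fix circulations and a nonzero vorticity $\omega_0\ge0$ obeying \eqref{data}. Given $\varphi_i\in L^2(M)$ and $f_i\in C([-1,1])$, $1\le i\le k$, set
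\[
X_i(t)=\int_M\varphi_if_i(\omega(t))\,\rmd x,\qquad \bar X_i=\int_M\varphi_i\,\rmd x\int f_i\,\rmd\pi_{\omega_0}.
\]
Then, for every continuous function $\Phi$ on $\R^k\times\R/2\pi\Z$, and uniformly in $\theta(0)$,
\be\label{ergest}
\lim_{A\to\infty}\limsup_{T\to\infty}\left|\frac1T\int_0^T\Phi(X(t),\theta(t))\,\rmd t-\frac1{2\pi}\int_0^{2\pi}\Phi(\bar X,\theta)\,\rmd\theta\right|=0,
\ee
\be\label{velest}
\lim_{A\to\infty}\limsup_{T\to\infty}\frac1T\int_0^T\dist_{L^2}(u(t),\mathcal E)^2\,\rmd t=0 .
\ee
\end{cor}

The error in \eqref{velest} is absolute, although $u$ has size $A$. Uniformity in viscosity shows that a slightly viscous fluid reaches the equilibrium of the ideal fluid, and that it leaves this state well before the diffusive time $1/\nu$.

\begin{cor}\label{visc}
Let $\omega^\nu$ be the solution with viscosity $\nu\in(0,1]$ and data obeying \eqref{data} and $\omega_0\ge0$.
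\begin{enumerate}
\item[(i)] Let $f,T,\ve,A_0$ be as in Theorem \ref{main}, and fix a datum with $A\ge A_0$. For every $T_1<\infty$,
\[
\limsup_{\nu\to0}\ \sup_{t_0\le T_1}\frac1T\int_{t_0}^{t_0+T}\Big\|f(\omega^\nu(t))-\int f\,\rmd\pi_{\omega_0}\Big\|_{H^{-1}}^2\rmd t\le\ve .
\]
\item[(ii)] For every $\ve>0$ there is $A_1=A_1(M,\ve)$ such that $\|\omega^\nu(t)\|_{L^2}\le\ve$ whenever $A\ge A_1$ and $t\ge\ve/\nu$.
\end{enumerate}
\end{cor}

The proof rests on two facts. First, particles passing near a stagnation point on an obstacle are delayed, and this makes the flow of $H_\theta$ weakly mixing unless $\theta$ is a lattice direction. Weak mixing gives an estimate that is uniform on bounded sets of $L^2$. It can therefore be applied afresh at every time, whatever fine structure the vorticity has acquired, and errors do not accumulate. Second, vorticity exerts a lift force on the stream, which turns at a rate proportional to $\int\omega\rho$ for a certain weight $\rho>0$. If $\omega$ has one sign, the stream cannot linger near a lattice direction.

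Several ingredients are borrowed. Spectral estimates of RAGE type were applied to fast flows by Constantin, Kiselev, Ryzhik and Zlato\v s \cite{CKRZ} for passive scalars, and by Kiselev and Xu \cite{KX} for a nonlinear equation. In both works the fast flow is prescribed, whereas here it is part of the unknown. Weak mixing of special flows over rotations with a symmetric logarithmic singularity is due to Fr\k aczek and Lema\'nczyk \cite{FL}, and we include a proof of the version we need. The coupling of vorticity to harmonic fields is described in \cite{GGK,Yin}. Lemma \ref{coord} is a variant of the univalence of harmonic coordinates \cite{AN}.

\section{Proof}

We write $w^\perp=(-w_2,w_1)$ and $\nabla^\perp=(-\partial_2,\partial_1)$, and $(\cdot,\cdot)$ is the inner product of $L^2(M)$. Constants depend only on $M$ unless stated otherwise. We prove Theorem \ref{dich} first.

\begin{proof}[Proof of Theorem \ref{dich}]
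It is enough to consider one smooth $f$ and one test function.

\begin{prop}\label{one}
Let $f\in C^2([-1,1])$, and let $\varphi\in C_c^\infty(M)$ have mean zero. Then Theorem \ref{dich} holds with $F(t)=(f(\omega(t)),\varphi)$ in place of $\cR_f(t)$.
\end{prop}

Indeed, the set $\{\varphi-\langle\varphi\rangle:\|\varphi\|_{H^1}\le1\}$ is precompact in $L^2$. For each $\gamma>0$ it is covered by finitely many balls of radius $\gamma$ centered at mean zero functions $\varphi_l\in C_c^\infty(M)$, and then
\[
\|g-\langle g\rangle\|_{H^{-1}}\le\gamma\|g\|_{L^2}+\max_l|(g,\varphi_l)|\qquad\text{for all }g\in L^2(M).
\]
We approximate $f$ uniformly by a $C^2$ function, take $\gamma$ small, apply Proposition \ref{one} to each $\varphi_l$, and let $\Theta$ be the union of the resulting finite sets.

To prove the proposition, we introduce coordinates that straighten all the potential flows at once. Let $\widetilde M\subset\R^2$ be the lift of $M$, and let $V$ be the space of functions in $H^1(M)$ that are constant on each $\partial D_j$. For $i=1,2$, let $Y_i$ minimize $\int_M|\nabla Y_i|^2$ among functions on $\widetilde M$ that are constant on every boundary curve and for which $Y_i-x_i$ is periodic. Then $\nabla Y_i$ is orthogonal to $\nabla V$. Hence $Y_i$ is harmonic and smooth up to the boundary, and $\partial_nY_i$ has mean zero on each boundary curve. For $\alpha\in\R^2$ put
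\[
\Psi_\alpha=\alpha_2Y_1-\alpha_1Y_2,\qquad h_\alpha=\nabla^\perp\Psi_\alpha,\qquad \rho=\det\nabla Y .
\]
We have
\be\label{ident}
h_\alpha\cdot\nabla Y=\rho\,\alpha,\qquad h_\alpha^\perp\cdot h_\beta=\rho\,\alpha^\perp\cdot\beta,\qquad \int_M\rho\,\rmd x=1 .
\ee
The first two identities are algebraic. For the third, extend $Y$ by constants inside the obstacles and use that $Y-x$ is periodic and Lipschitz.

The stream function of an incompressible field tangent to $\partial M$ has the form $\Psi_\alpha+\psi$, where $\psi\in V$ and $\alpha$ is the vector of fluxes through the sides of the cell. This is the decomposition \eqref{decomp}, with $\mathcal H=\{h_\alpha\}$ and $v=\nabla^\perp\psi$. Define the positive definite matrix $Q$ by $Q\alpha\cdot\beta=(h_\alpha,h_\beta)$. We fix the parametrization by
\[
H_\theta=h_\alpha\quad\text{for}\quad\alpha=Q^{-1/2}(\cos\theta,\sin\theta),
\]
and set $d=\sqrt{\det Q}$.

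\begin{lemma}\label{coord}
For $\alpha\neq0$, the field $h_\alpha$ has no zero in $M$ and has exactly two zeros on each $\partial D_j$. Near each zero there is a conformal coordinate $w_1+iw_2$, smooth up to the boundary $\{w_2=0\}$, in which $\Psi_\alpha={\rm const}\pm w_1w_2$. Moreover $\rho>0$ in $M$, and $Y$ induces a diffeomorphism of $M$ onto $\T^2\setminus P$, where $P$ consists of the $N$ points $Y(\partial D_j)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{coord}]
The form $\partial_z\Psi_\alpha\,\rmd z$ is holomorphic on $M$ and is not identically zero. Since $\Psi_\alpha$ is locally constant on the boundary, the form extends by reflection to the Schottky double of $M$. The double is a closed Riemann surface of genus $N+1$, so the form has $2N$ zeros counted with multiplicity. On each $\partial D_j$ the function $\partial_n\Psi_\alpha$ has mean zero and so vanishes at least twice. This accounts for all the zeros, and shows that they are simple. Near a zero, $\Psi_\alpha-{\rm const}$ is the imaginary part of a holomorphic function that is real on the boundary and vanishes to exactly second order. Writing this function as $\pm(w_1+iw_2)^2/2$ gives the coordinate.

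If $\rho(x)=0$, then $\nabla\Psi_\alpha(x)=0$ for some $\alpha\ne0$. Thus $\rho$ does not vanish in $M$, and it is positive by \eqref{ident}.

Near $\partial D_j$, let $\sigma$ be arclength along the boundary and $r$ the distance to it. Write $Y=p_j+rW(\sigma,r)$ with $W$ smooth, and let $W_0=W(\cdot,0)$. For every $\alpha\neq0$, the function $\partial_r\Psi_\alpha|_{r=0}=W_0^\perp\cdot\alpha$ has exactly two zeros, both simple. Therefore $W_0$ and $W_0'$ are linearly independent everywhere, and $\arg W_0$ is monotone and makes exactly one turn. It follows that $(\sigma,r)\mapsto(\arg W,r|W|)$ is a diffeomorphism for small $r\ge0$. So $Y$ maps a collar of $\partial D_j$ bijectively onto a punctured neighborhood of $p_j$. After each obstacle is collapsed to a point, $Y$ becomes a local homeomorphism between tori, hence a covering. The number of sheets is $\int_M\rho=1$.
\end{proof}

The next lemma describes the motion of the stream.

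\begin{lemma}\label{stream}
There is $C$ such that, for solutions of \eqref{nse}, \eqref{data} with $A\ge C$ and for all $t\ge0$,
\be\label{bounds}
\|v(t)\|_{L^\infty}\le C,\qquad |a(t)-A|\le\frac CA,\qquad \Big|\dot\theta(t)+\frac1d\int_M\omega(t)\rho\,\rmd x\Big|\le\frac CA .
\ee
\end{lemma}

\begin{proof}[Proof of Lemma \ref{stream}]
We write \eqref{nse} as
\be\label{lamb}
\partial_tu+\omega u^\perp+\nabla\big(p+\tfrac12|u|^2\big)=\nu\nabla^\perp\omega .
\ee
If $\nu=0$ the circulations are constant. If $\nu>0$, then $|\dot\Gamma_j|=\nu|\int_{\partial D_j}\partial_n\omega|$. Split $\omega=\omega^+-\omega^-$, where $\omega^\pm\ge0$ solve the linear problem \eqref{vort} with zero boundary values and with the positive and negative parts of $\omega_0$ as data. The outward normal derivatives of $\omega^\pm$ are nonpositive, so
\[
\sum_j|\dot\Gamma_j|\le-\frac{\rmd}{\rmd t}\int_M(\omega^++\omega^-)\,\rmd x .
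\]
In both cases $|\Gamma_j(t)|\le2$. Now $v=\nabla^\perp\psi$, where $\psi\in V$ has mean zero, $\Delta\psi=\omega$, and $v$ has circulations $\Gamma_j$. Testing this equation with $\psi$ bounds $\psi$ in $H^1$, and hence bounds its boundary values. The $W^{2,4}$ estimate for the Dirichlet problem then gives $\|v\|_{L^\infty}\le C$.

For $\nu>0$, the enstrophy balance gives
\be\label{diss}
2\nu\int_0^\infty\|\nabla\omega\|_{L^2}^2\,\rmd t\le\|\omega_0\|_{L^2}^2\le1 .
\ee
Since $\frac{\rmd}{\rmd t}\|u\|_{L^2}^2=-2\nu\|\omega\|_{L^2}^2$, Poincar\'e's inequality yields $A^2-C\le\|u(t)\|^2_{L^2}\le A^2$. This also holds for $\nu=0$. As $a^2=\|u\|_{L^2}^2-\|v\|_{L^2}^2$, the second bound follows.

Finally, write $u=h_{\alpha(t)}+v$ and test \eqref{lamb} with $h_\beta$. The viscous term drops out, because $h_\beta$ is irrotational and $\omega=0$ on $\partial M$ when $\nu>0$. By \eqref{ident},
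\be\label{lift}
Q\dot\alpha\cdot\beta=-\Omega\,\alpha^\perp\cdot\beta-\int_M\omega\,v^\perp\cdot h_\beta\,\rmd x,\qquad \Omega=\int_M\omega\rho\,\rmd x .
\ee
The last term is $O(|\beta|)$. For a symmetric $2\times2$ matrix $B$ one has $B(Bb)^\perp=(\det B)\,b^\perp$. Thus $b=Q^{1/2}\alpha=a(\cos\theta,\sin\theta)$ obeys $\dot b=-d^{-1}\Omega\,b^\perp+O(1)$, which gives the third bound.
\end{proof}

Since $|\Omega|\le1$, we have $|\dot\theta|\le2/d$ for large $A$. Consequently, for every $S\ge1$,
\be\label{frozen}
\|u(t')-AH_{\theta(t)}\|_{L^\infty}\le CS\qquad\text{for }t\le t'\le t+S/A .
\ee
On such intervals the solution is close to a steady potential flow. Let $Z^\theta_s$ be the flow of $H_\theta$, and let $\Pi_\theta$ be the orthogonal projection of $L^2(M)$ onto its invariant functions.

\begin{lemma}\label{spec}
For every $\theta$, the unitary group $g\mapsto g\circ Z_s^\theta$ has no eigenfunction with nonzero frequency. If $\varphi\in C_c^\infty(M)$ has mean zero and $\eta>0$, then $\|\Pi_\theta\varphi\|_{L^2}^2<\eta$ for all $\theta$ outside a finite set of lattice directions.
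\end{lemma}

\begin{proof}[Proof of Lemma \ref{spec}]
In the coordinates $y=Y(x)$, the flow of $h_\alpha$ is $\dot y=\rho\,\alpha$ on $\T^2\setminus P$, and area is $\rmd y/\rho$. We may rescale $\alpha$ freely.

\medskip
\noindent\textbf{Step 1: Lattice directions.}
Let $\alpha=k\in\Z^2$ be primitive. The closed lines $\{y_0+sk\}$ that miss $P$ are periodic orbits. They fill finitely many open cylinders of full total measure, and their periods are
\[
\tau=\int_0^1\frac{\rmd s}{\rho(y_0+sk)} .
\]
On each cylinder, $\tau$ is a real analytic function of the transversal coordinate. An interior particle cannot reach $\partial M$ in finite time, so the integral diverges on lines through $P$. By Fatou's lemma, $\tau\to\infty$ at the ends of each cylinder. Hence the level sets of $\tau$ are null. An eigenfunction with frequency $\lambda\ne0$ is supported where $\lambda\tau\in2\pi\Z$, and so it vanishes.

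The function $\phi=(\varphi/\rho)\circ Y^{-1}$ is smooth on $\T^2$ and has mean zero. On each closed orbit, $\Pi_\theta\varphi$ is the time average of $\varphi$. Since $\tau\ge1/\max\rho$,
\[
|\Pi_\theta\varphi|=\frac1\tau\left|\int_0^1\phi(y_0+sk)\,\rmd s\right|\le(\max\rho)\sum_{l\cdot k=0,\ l\ne0}|\hat\phi(l)| .
\]
Every $l$ in this sum has $|l|\ge|k|$, so the right side tends to zero as $|k|\to\infty$.

\medskip
\noindent\textbf{Step 2: Return times in the other directions.}
Let $\alpha=(1,\beta)$ with $\beta$ irrational. Choose a circle $\{y_1=c\}$ that misses $P$, with coordinate $z=y_2$. The return map is $z\mapsto z+\beta$. It is defined off the finite, nonempty set $\Sigma$ of points whose segment of slope $\beta$ meets $P$. Area equals $\rmd z\,\rmd t$, so the flow is the special flow over this rotation under the return time $r(z)$. We claim that, with positive constants depending on $\beta$,
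\be\label{convex}
r''(z)\ge c_1\dist(z,\Sigma)^{-2}-C_1 .
\ee

Let $z$ approach $z_0\in\Sigma$ from one side, and put $\zeta=|z-z_0|$. The trajectory follows a separatrix to a zero of $h_\alpha$ on an obstacle, then an arc of the boundary to the other zero, and then the outgoing separatrix. It may pass further obstacles in the same way. Away from the zeros, transit times are smooth in $\zeta\ge0$. Near a zero we use the coordinate of Lemma \ref{coord}. After a reflection, the trajectory is $w_1w_2=\zeta$ in a square $[0,\ell]^2$, and area is $g\,\rmd w_1\rmd w_2$ with $g$ smooth and positive. The transit time is
\[
I(\zeta)=\int_{\zeta/\ell}^{\ell}g(s,\zeta/s)\,\frac{\rmd s}s .
\]
Write $g=g(0)+w_1g_1(w_1)+w_2g_2(w_2)+w_1w_2g_3(w_1,w_2)$ with smooth $g_i$. The first term contributes $g(0)\log(\ell^2/\zeta)$. The next two contribute $\int_{\zeta/\ell}^\ell(g_1+g_2)\,\rmd s$, which is smooth. The last contributes $\zeta I_3(\zeta)$, where $I_3$ is the integral $I$ with $g_3$ in place of $g$. Differentiating gives $I_3'=O(\zeta^{-1})$ and $I_3''=O(\zeta^{-2})$. Hence $I''=g(0)\zeta^{-2}+O(\zeta^{-1})$, and \eqref{convex} follows.

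\medskip
\noindent\textbf{Step 3: Weak mixing.}
Let $q$ be a denominator of a continued fraction convergent of $\beta$, and set $r_q(z)=\sum_{j=0}^{q-1}r(z+j\beta)$. For every $z$, one of the points $z+j\beta$ lies within $2/q$ of $\Sigma$. By \eqref{convex}, for large $q$,
\[
r_q''\ge\tfrac14c_1q^2-C_1q\ge\tfrac18c_1q^2
\]
on each of the at most $Nq$ intervals where $r_q$ is smooth. Van der Corput's lemma \cite[Ch.~VIII]{Stein} states that $|\int_Je^{i\chi}|\le8(\inf_J|\chi''|)^{-1/2}$ on any interval $J$. Summing over the intervals,
\be\label{vdc}
\left|\int_0^1e^{i\lambda r_q(z)}\,\rmd z\right|\le C_2|\lambda|^{-1/2}\qquad(\lambda\neq0),
\ee
with $C_2$ independent of $q$ and $\lambda$.

An eigenfunction of frequency $\lambda$ has the form $e^{i\lambda t}G(z)$ in the special flow, where $G(z+\beta)=e^{i\lambda r(z)}G(z)$ almost everywhere. The rotation is ergodic, so we may assume $|G|=1$. For each integer $m$,
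\[
\int_0^1e^{im\lambda r_q(z)}\,\rmd z=\int_0^1G^m(z+q\beta)\,\overline{G^m(z)}\,\rmd z\longrightarrow1\qquad\text{as }q\to\infty,
\]
because $q\beta\to0$ modulo one. If $\lambda\neq0$, this contradicts \eqref{vdc} for large $m$. If $\lambda=0$, then $G$ is constant. In particular $\Pi_\theta\varphi=0$.
\end{proof}

We now turn this into an estimate that is uniform in the transported function and in the direction.

\begin{lemma}\label{rage}
Let $\varphi\in C_c^\infty(M)$ have mean zero, and let $\eta>0$. There is a finite set $\Theta$ of lattice directions with the following property. For each $\delta>0$ there is $S\ge1$ such that
\be\label{rageest}
\frac1S\int_0^S|(g,\varphi\circ Z^\theta_s)|^2\,\rmd s\le\eta\|g\|_{L^2}^2
\ee
for all $g\in L^2(M)$ and all $\theta$ with $\dist(\theta,\Theta)\ge\delta/2$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{rage}]
Define $L:L^2(M)\to L^2(0,S)$ by $(Lg)(s)=(g,\varphi\circ Z_s^\theta)$, and set $K_S(\theta)=\|L\|^2$. This quantity is continuous in $\theta$, subadditive in $S$, and at most $S\|\varphi\|_{L^2}^2$. Let $\sigma$ be the spectral measure of $\varphi$. Bounding $\|L\|^2=\|LL^*\|$ by the Hilbert--Schmidt norm of $LL^*$, we obtain
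\[
\frac{K_S(\theta)^2}{S^2}\le\frac1{S^2}\int_0^S\!\!\int_0^S|(\varphi\circ Z_s^\theta,\varphi\circ Z_{s'}^\theta)|^2\,\rmd s\,\rmd s'
=\iint\left|\frac1S\int_0^Se^{i(\lambda-\lambda')s}\rmd s\right|^2\sigma(\rmd\lambda)\,\sigma(\rmd\lambda').
\]
As $S\to\infty$, the right side tends to $\sum_\lambda\sigma(\{\lambda\})^2$, which equals $\|\Pi_\theta\varphi\|_{L^2}^4$ by Lemma \ref{spec}. By the same lemma, $\limsup_{S\to\infty}K_S(\theta)/S<\eta/2$ outside a finite set $\Theta$ of lattice directions.

The compact set $\{\dist(\theta,\Theta)\ge\delta/2\}$ is therefore covered by finitely many open sets, on the $i$th of which $K_{S_i}<\eta S_i/2$ for some $S_i$. Subadditivity gives $K_S\le\eta S/2+\|\varphi\|_{L^2}^2\max_iS_i$ on the whole compact set. This is at most $\eta S$ for large $S$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{one}]
Here constants may also depend on $f$ and $\varphi$. Fix $\eta>0$ and take $\Theta$ from Lemma \ref{rage}. Given $\delta$, take $S$ from the same lemma.

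Fix $t\ge0$ and $0\le s\le S$. For $t\le t'\le t+s/A$ define
\[
\phi(t')=\varphi\circ Z^{\theta(t)}_{s-A(t'-t)} .
\]
This function solves $\partial_{t'}\phi+AH_{\theta(t)}\cdot\nabla\phi=0$. It has compact support in $M$, and its $C^2$ norm is bounded in terms of $S$. By \eqref{vort},
\[
\frac{\rmd}{\rmd t'}(f(\omega),\phi)=\big(f(\omega),\,(u-AH_{\theta(t)})\cdot\nabla\phi+\nu\Delta\phi\big)-\nu\big(f''(\omega)|\nabla\omega|^2,\phi\big).
\]
For $\nu=0$ the viscous terms are absent, and the identity holds because $f(\omega)$ is transported. Integrating and using \eqref{frozen}, we find
\be\label{compare}
\big|F(t+s/A)-\big(f(\omega(t)),\varphi\circ Z^{\theta(t)}_s\big)\big|\le\frac{C_S}A+C\mathcal D(t),
\ee
where $\mathcal D(t)=\nu\int_t^{t+S/A}\|\nabla\omega\|_{L^2}^2\,\rmd t'$, and $\mathcal D=0$ if $\nu=0$. By \eqref{diss}, we have $\mathcal D\le1$ and $\int_0^\infty\mathcal D\,\rmd t\le S/A$.

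Let $\Lambda(t)=F(t)^2\mathbf 1_{\{\dist(\theta(t),\Theta)\ge\delta\}}$. For large $A$, the angle $\theta$ changes by less than $\delta/2$ on $[t,t+S/A]$. So either $\Lambda$ vanishes on this interval, or $\dist(\theta(t),\Theta)\ge\delta/2$. In the second case we apply \eqref{rageest} with $g=f(\omega(t))$, together with \eqref{compare}. In both cases,
\[
\frac1S\int_0^S\Lambda(t+s/A)\,\rmd s\le C\eta+\frac{C_S}{A}+C\mathcal D(t).
\]
We integrate over $t\in[t_0,t_0+T]$. The function $\Lambda$ is bounded, so a shift by $s/A$ changes its integral by at most $CS/A$. Therefore
\[
\frac1T\int_{t_0}^{t_0+T}\Lambda(t)\,\rmd t\le C\eta+\frac{C_S}A\Big(1+\frac1T\Big),
\]
with constants independent of $t_0$, of $\nu$ and of the solution. Choosing $\eta$ small and then $A$ large proves the proposition.
\end{proof}

This completes the proof of Theorem \ref{dich}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
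We have $0\le\omega\le1$, and $\int_M\omega(t)\,\rmd x$ is nonincreasing. If this integral is small, then $f(\omega(t))$ is close to the constant $f(0)$ in $L^2$. We may therefore fix $m=m(f,\ve)>0$ such that $\cR_f(t)^2\le\ve/3$ whenever $\int_M\omega(t)\,\rmd x\le m$.

The remaining times form an interval $J$. By Lemma \ref{coord}, there is $r>0$ with $|\{\rho<r\}|\le m/2$. For $t\in J$ it follows that
\be\label{kappa}
\int_M\omega(t)\rho\,\rmd x\ge\kappa:=rm/2 .
\ee
By Lemma \ref{stream}, for large $A$,
\[
\frac\kappa{2d}\le-\dot\theta\le\frac2d\qquad\text{on }J .
\]
Take $\Theta$ from Theorem \ref{dich}, with $\ve/3$ in place of $\ve$. On $J\cap[t_0,t_0+T]$ the angle is monotone and makes at most $T/(\pi d)$ turns. The time it spends within $\delta$ of $\Theta$ is thus at most
\[
\Big(1+\frac T{\pi d}\Big)\cdot2\delta\,\#\Theta\cdot\frac{2d}\kappa .
\]
Since $\cR_f$ is bounded and $\Theta$ does not depend on $\delta$, we can choose $\delta$ so that these times contribute at most $\ve/3$ to \eqref{mainest}. For large $A$, the other times in $J$ contribute at most $\ve/3$ by \eqref{dichest}.
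\end{proof}

\begin{rem}
For $\nu=0$ the sign enters only through \eqref{kappa}. If $\omega_1$ is nonzero and $0\le\omega_1\le1$, a bound of this form holds for all rearrangements of all vorticities close to $\omega_1$ in $L^1$. So \eqref{mainest} holds on an $L^1$ open set of data obeying \eqref{data}, with $A_0$ depending also on $\omega_1$. In a rotating frame, the Coriolis term $f_0u^\perp$ changes only \eqref{lift}, where $\Omega$ becomes $\Omega+f_0$. For fixed $|f_0|>1$ the stream then always turns, and Theorem \ref{main} holds with no sign condition.
\end{rem}

\begin{proof}[Proof of Corollary \ref{erg}]
We call a function of time \emph{negligible} if the upper limit of the time averages of its absolute value tends to zero as $A\to\infty$, uniformly in $\theta(0)$. By Theorem \ref{main}, every $\cR_f$ is negligible. Write $\cR$ for $\cR_f$ with $f(y)=y$.

Since $\pi_{\omega(t)}=\pi_{\omega_0}$, approximating $\varphi_i$ by functions in $H^1$ shows that $X(t)-\bar X$ is negligible. By uniform continuity, we may replace $X(t)$ by $\bar X$ in \eqref{ergest}. Set $\sigma=\langle\omega_0\rangle/d>0$. By \eqref{ident} and \eqref{bounds},
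\[
|\dot\theta+\sigma|\le d^{-1}\|\rho\|_{H^1}\cR(t)+C/A,
\]
so $\dot\theta+\sigma$ is negligible. Write $\Phi(\bar X,\theta)=\bar\Phi+G'(\theta)$, where $\bar\Phi$ is the mean in $\theta$ and $G$ is periodic and $C^1$. Then
\[
\sigma\int_0^TG'(\theta)\,\rmd t=\int_0^TG'(\theta)(\dot\theta+\sigma)\,\rmd t-G(\theta(T))+G(\theta(0)),
\]
and \eqref{ergest} follows.

Next, $v-\bar v=\nabla^\perp\psi$ has zero circulations, where $\psi\in V$ has mean zero. Hence $\|\nabla\psi\|_{L^2}^2=-(\omega-\langle\omega\rangle,\psi)$, which gives $\|v-\bar v\|_{L^2}\le C\cR$. Since $|a-A_*|\le C/A$, we obtain \eqref{velest}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{visc}]
For (i) we use the compactness argument recalled in \cite[Remark 2]{CDE}. Fix the datum and a finite time interval. The velocities $u^\nu$ are bounded in $L^\infty_tW^{1,4}_x$. Their time derivatives are bounded in the dual of the space of incompressible $H^1$ fields tangent to $\partial M$. Every limit point in $C_tL^2_x$ is a Yudovich solution with the given datum, so $u^\nu$ converges to the Euler solution $u$. Thus $\omega^\nu(t)\to\omega(t)$ weakly in $L^2$, uniformly in $t$. Since $\|\omega^\nu(t)\|_{L^2}\le\|\omega_0\|_{L^2}=\|\omega(t)\|_{L^2}$,
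\[
\|\omega^\nu(t)-\omega(t)\|_{L^2}^2\le2\big(\omega(t)-\omega^\nu(t),\omega(t)\big)\longrightarrow0 .
\]
The convergence is uniform because $\omega\in C_tL^2_x$. Now (i) follows from Theorem \ref{main} with $\nu=0$.

For (ii), note that the only constant in $H^1_0(M)$ is zero. By compactness, there is $\eta>0$ such that, for $w\in H_0^1(M)$,
\be\label{compact}
\|\nabla w\|_{L^2}^2\le2/\ve\quad\text{and}\quad\|w-\langle w\rangle\|_{H^{-1}}\le\eta\qquad\text{imply}\qquad\|w\|_{L^2}\le\ve .
\ee
Apply Theorem \ref{main} with $f(y)=y$, windows of length $\ve$, and tolerance $\eta^2/8$. At most $2/\nu$ windows cover $[0,\ve/\nu]$. So the second hypothesis in \eqref{compact} fails for $w=\omega^\nu(t)$ on a subset of this interval of measure at most $\ve/(4\nu)$. By \eqref{diss}, the same is true of the first hypothesis. Both therefore hold at some time $t\le\ve/\nu$, and the enstrophy is nonincreasing.
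\end{proof}

\begin{proof}[Proof of Proposition \ref{lock}]
For large $L$, minimize
\[
\int_M\Big(\frac12|\nabla\psi|^2-\frac L{2\pi}\cos\big(2\pi(Y_2+\psi/L)\big)\Big)\,\rmd x
\]
over $\psi\in V$. The functional is invariant under $\psi\mapsto\psi+L$, so a minimizer exists by the direct method. Put $\Psi=LY_2+\psi$ and $u=\nabla^\perp\Psi$. The Euler--Lagrange equation says that $\omega=\sin(2\pi\Psi/L)$ and that all circulations vanish. Moreover
\[
\omega u^\perp=\nabla\Big(\frac L{2\pi}\cos(2\pi\Psi/L)\Big)
\]
is the gradient of a periodic function. Thus $u$ is a steady Euler solution obeying \eqref{data}, and $A\to\infty$ as $L\to\infty$.

As in Lemma \ref{stream}, $\nabla\psi$ is bounded independently of $L$. Hence $\omega=\sin(2\pi Y_2+c_L)+O(1/L)$ for some constants $c_L$. The functions $\sin(2\pi Y_2+c)$, $c\in\R$, form a compact family that contains no constant. This gives the lower bound.
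\end{proof}

\section{Discussion}

The Miller--Robert theory has a static part and a dynamical part. The static part says that most rearrangements of the vorticity with the given invariants are close to a maximizer of the entropy. It is supported by the large deviation theory of Michel and Robert \cite{MR}, and related variational problems are studied in \cite{Shnirelman,DD,CZD}. The dynamical part says that an actual solution spends most of its time near a maximizer. Much less is known about this. Nonlinear inviscid damping \cite{BM,IJ} gives relaxation of small, very smooth perturbations of monotone shear flows, but the limit is not selected by entropy maximization. Generic unbounded growth of the vorticity gradient was proved by Alazard and Said \cite{AS}, but gradient growth does not determine the local distribution of vorticity. To our knowledge, Theorem \ref{main} and Corollary \ref{erg} are the first verification of the dynamical part, in any regime, for an open set of solutions of the deterministic, unforced equations over infinite time.

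The geometry has two effects. The obstacles make the potential flows weakly mixing. They also break the conservation of momentum, so that the stream acts as a reservoir of energy. For this reason the energy constraint does not affect the maximizer of \eqref{entropy}, and the equilibrium has infinite temperature. The equilibrium is not steady. When the vorticity is constant, the last term in \eqref{lift} vanishes because $v^\perp$ is a gradient. The circle $\mathcal E$ is then a periodic orbit of the Euler equations with angular frequency $\langle\omega_0\rangle/d$, and the average over $\theta$ in \eqref{ergest} is its invariant measure.

Corollary \ref{visc} separates the roles of the limits. As $\nu\to0$ on any fixed time interval, the local statistics of a high energy flow retain the entire initial distribution $\pi_{\omega_0}$, as the theory requires. By the time $\ve/\nu$, this distribution has been erased. For a slightly viscous fluid the Miller--Robert state is therefore an intermediate state.

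Two problems remain open. The first is to treat equilibria of finite temperature, where the mean vorticity is a nonconstant function of the stream function. Different vorticity levels must then separate under their own induced velocity, and an argument that treats this velocity as a perturbation cannot capture that. The second is to remove the error at fixed energy. Theorem \ref{main} shows that, at high energy and at most times, nearly all the variance of the vorticity lies at scales below any prescribed one. It does not show that the variance reaches arbitrarily small scales along a single orbit. In particular, it does not settle \v Sver\'ak's conjecture that generic orbits are not precompact in $L^2$; see \cite{DE}.

\end{document}
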